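\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\title{Young Tableaux with Walls and the Inverse\\ of a Symmetric Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fuchs--Yu identity, first proved by Lin, Liu, Liu, Liu, and Xin, relates two
families of three-row Young tableaux with walls and yields the Pons--Batle formula
for tree-child networks. We give a short new proof. One application of the product
rule shows that the generating functions of tableaux with walls and holes form the
inverse of the coefficient matrix of $\exp(xy(t-x-y))$. This matrix is visibly
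symmetric, and so its inverse is symmetric too. The Fuchs--Yu identity is the
equality of the first row and the first column of the inverse. The other entries
give the weighted symmetry of Lin, Liu, and Liu.
\end{abstract}

\noindent{\small\emph{2020 Mathematics subject classification}: Primary 05A15;
Secondary 05A19; 05A40.}

\noindent{\small\emph{Keywords}: Young tableaux with walls; Tree-child networks;
Generating functions; Matrix inversion.}

\tableofcontents

\section{Introduction}

In a Young tableau with walls, a notion due to Banderier, Marchal, and
Wallner~\cite{BMW}, the usual order condition is dropped between adjacent cells
that are separated by a wall. Our aim is to give a simple proof of an identity
between two families of such tableaux (Theorem~\ref{thm:main}), which was
conjectured by Fuchs and Yu and established by Lin, Liu, Liu, Liu, and
Xin~\cite{LLLLX}. We describe both families as special cases of the tableaux with
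walls and holes of Liu, Wallner, and Yu~\cite{LWY}.

Let $0\le k,\ell\le n$. A \emph{diagram of type $(n,k,\ell)$} has a middle row
occupying columns $1,\dots,n$, a top row occupying columns $1,\dots,k$, and bottom
cells in any $\ell$ of the $n$ columns. A \emph{tableau of type $(n,k,\ell)$} is
such a diagram filled bijectively with $1,\dots,n+k+\ell$, so that the top and
middle rows increase to the right and every column increases upwards. Bottom
entries are not compared with one another; see Fig.~\ref{fig:tableau}. Let
$d_{n,k,\ell}$ be the number of these tableaux. Thus $d_{0,0,0}=1$, and we put
$d_{n,k,\ell}=0$ outside the range $0\le k,\ell\le n$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[cell/.style={draw,minimum size=1cm}]
\foreach \c/\v in {1/4,2/8} \node[cell] at (\c,2) {\v};
\foreach \c/\v in {1/2,2/5,3/7,4/9} \node[cell] at (\c,1) {\v};
\foreach \c/\v in {1/1,3/6,4/3} \node[cell] at (\c,0) {\v};
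\draw[line width=2pt,red] (3.5,-0.5) -- (3.5,0.5);
\end{tikzpicture}
\caption{A tableau of type $(4,2,3)$, with a hole in column $2$ and a wall in red.}
\label{fig:tableau}
\end{figure}

The two families of Fuchs and Yu are those with a full bottom row and those with a
full top row. They are counted by
\[
a_{n,k}=d_{n,k,n}\qquad\text{and}\qquad b_{n,k}=d_{n,n,k}.
\]

\begin{thm}[The Fuchs--Yu identity {\cite[Theorem~1.1]{LLLLX}}]\label{thm:main}
If $0\le k\le n$, then
\[
2^{n-k}\,a_{n,k}=(n-k+1)!\,b_{n,k}.
\]
\end{thm}

The interest in this identity comes from phylogenetics. Write $\mathcal{TC}_{n,k}$
for the set of binary tree-child networks with $n$ labeled leaves and $k$
reticulations. Theorem~\ref{thm:main} gives the following formula, conjectured by
Pons and Batle~\cite{PB}. The deduction is that of~\cite{LLLLX}.

\begin{cor}\label{cor:PB}
If $0\le k<n$, then $|\mathcal{TC}_{n,k}|=\frac{n!}{(n-k)!}\,a_{n-1,k}$.
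\end{cor}

\begin{proof}
Chang, Fuchs, Liu, Wallner, and Yu~\cite[Theorem~3.4]{CFLWY} showed that
$2^{n-k-1}|\mathcal{TC}_{n,k}|=n!\,b_{n-1,k}$. Now apply Theorem~\ref{thm:main}.
\end{proof}

Several proofs are known. The original one~\cite{LLLLX} rests on an explicit sum
for $a_{n,k}$, an auxiliary three-index array, and a constant term evaluation. Yu
and Zhang~\cite{YZ} proved Corollary~\ref{cor:PB} by splitting networks at the
root, and Pons Viver~\cite{Pons} proved it by a bijection. The work closest to
ours is that of Lin, Liu, and Liu~\cite{LLL}, who discovered that
Theorem~\ref{thm:main} is the case $\ell=n$ of the symmetry
\begin{equation}\label{eq:sym}
2^{\ell}(n-\ell+1)!\,d_{n,k,\ell}=2^{k}(n-k+1)!\,d_{n,\ell,k},
\qquad 0\le k,\ell\le n.
\end{equation}
They gave two proofs of~\eqref{eq:sym}. One is a bijection with decorated networks,
whose edges can be reversed. The other is the simplest earlier proof that we know.
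It starts from the recurrence given by the largest entry, evaluates the boundary
values at $k=0$ and $\ell=0$, and then establishes a second, mirrored recurrence.
For this it derives recurrences for the error term, separately in the interior and
on the faces $\ell=n$ and $k=n$. A further induction gives~\eqref{eq:sym}. A later
proof of Theorem~\ref{thm:main} by J.~Liu~\cite{JLiu} also verifies a second
equation by showing that an error term vanishes.

We take from~\cite{LLL} the idea of aiming at~\eqref{eq:sym}, but we need no second
recurrence, error term, or boundary formula. Instead we solve the first recurrence,
in a form in which the symmetry can be seen. For positive integers $i,j,r,s$, define
\begin{align}
K_{i,j}&=[x^iy^j]\,\exp\bigl(xy(t-x-y)\bigr),\label{eq:K}\\
M_{r,s}&=\sum_{\substack{n-k+1=r\\ n-\ell+1=s}}
2^{\ell}(n-\ell+1)!\,d_{n,k,\ell}\;t^{-(n+k+\ell+1)}.\label{eq:M}
\end{align}
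Here and below, sums over $(n,k,\ell)$ are restricted to $0\le k,\ell\le n$. Each
$M_{r,s}$ is a formal power series in $t^{-1}$. Each $K_{i,j}$ is a polynomial in
$t$ of degree at most $i$, and it is zero for $j>2i$. The following result appears
to be new.

\begin{thm}\label{thm:inverse}
We have $KM=I$; that is, $\sum_{j\ge1}K_{i,j}M_{j,s}=\delta_{i,s}$ for all
$i,s\ge1$.
\end{thm}

Section~\ref{sec:proof} proves Theorem~\ref{thm:inverse} and deduces
\eqref{eq:sym} and Theorem~\ref{thm:main}, using nothing beyond the definitions
above. Section~\ref{sec:remarks} contains an example, the origin
of~\eqref{eq:K}, and an open problem.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The argument has three steps.
\begin{enumerate}
\item Deleting the largest entry of a tableau gives a recurrence for the rows of $M$.
\item The product rule turns this recurrence into $KM=I$.
\item The symmetry of $K$ passes to $M$.
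\end{enumerate}

\subsection{A recurrence for the rows of $M$}

Put $w_{n,k,\ell}=2^{\ell}z^{n-\ell+1}t^{-(n+k+\ell+1)}$. Let $W_0=1$, and for
$r\ge1$ let
\[
W_r=\sum_{s\ge1}M_{r,s}\frac{z^s}{s!}=\sum_{n-k+1=r}d_{n,k,\ell}\,w_{n,k,\ell}.
\]
These series lie in $\mathbb{Q}((t^{-1}))[[z]]$. We write $\partial$ for
differentiation with respect to $t$. The next lemma restates a recurrence
from~\cite[Lemma~10]{LWY}, whose proof we include.

\begin{lem}\label{lem:rec}
For all $r\ge0$, we have $\;tW_{r+1}-W_{r+2}=(z-2\partial)W_r$.
\end{lem}

\begin{proof}
Let $n\ge1$ and $0\le k,\ell\le n$. The largest entry of a tableau of type
$(n,k,\ell)$ either ends the top row, or ends the middle row with no cell below
it, or ends the middle row with a cell below it. In the last case the lower cell
may hold any of the other $n+k+\ell-1$ values. Deleting this one cell or these two
cells, and relabeling in order, gives
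\begin{equation}\label{eq:rec}
d_{n,k,\ell}=d_{n,k-1,\ell}+d_{n-1,k,\ell}+(n+k+\ell-1)\,d_{n-1,k,\ell-1}.
\end{equation}
Multiply~\eqref{eq:rec} by $t\,w_{n,k,\ell}$ and sum over $n-k=r$, noting that
\[
t\,w_{n,k,\ell}=w_{n,k-1,\ell}=z\,w_{n-1,k,\ell},\qquad
(n+k+\ell-1)\,t\,w_{n,k,\ell}=-2\partial w_{n-1,k,\ell-1}.
\]
For $r\ge1$ the result is $tW_{r+1}=W_{r+2}+zW_r-2\partial W_r$. For $r=0$ the
empty tableau is missing on the left and the last two terms of~\eqref{eq:rec} are
zero. The result is then $tW_1-z=W_2$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inverse}}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:inverse}}]
Consider the operator $T=ty-y^2-2\partial$ on $\mathbb{Q}[t,y]$. The series
$E=\exp(xy(t-x-y))$ satisfies
\[
\frac{\partial E}{\partial x}=(ty-y^2-2xy)E=TE,\qquad E|_{x=0}=1.
\]
Hence $[x^i]E=T^i(1)/i!$.

Let $\Lambda$ be the $\mathbb{Q}[t]$-linear map on $\mathbb{Q}[t,y]$ that sends
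$y^r$ to $W_r$ for each $r\ge0$. For $c\in\mathbb{Q}[t]$, Lemma~\ref{lem:rec} and
the product rule give
\[
\Lambda T(cy^r)=c\,(tW_{r+1}-W_{r+2})-2(\partial c)W_r=(z-2\partial)(cW_r).
\]
Thus $\Lambda T=(z-2\partial)\Lambda$. For $i\ge1$ we have
$[x^i]E=\sum_{j\ge1}K_{i,j}y^j$, and therefore
\[
\sum_{j\ge1}K_{i,j}W_j=\frac{\Lambda T^i(1)}{i!}
=\frac{(z-2\partial)^i(1)}{i!}=\frac{z^i}{i!}.
\]
The theorem follows on taking the coefficient of $z^s/s!$.
\end{proof}

\subsection{From the inverse matrix to Theorem~\ref{thm:main}}

\begin{proof}[{\bf Proof of \eqref{eq:sym} and Theorem~\ref{thm:main}}]
By~\eqref{eq:K}, we have $K_{i,j}=K_{j,i}$. Fix $r,s\ge1$ and consider
\[
\sum_{i,j\ge1}M_{i,r}\,K_{i,j}\,M_{j,s}.
\]
The exponent of $t$ in~\eqref{eq:M} equals $s-2r-3k$, so $\deg_tM_{r,s}\le s-2r$.
The $(i,j)$ term of the double sum therefore has degree at most $r+s-i-2j$. So each
power of $t$ occurs in only finitely many terms, and we may sum in either order.
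By Theorem~\ref{thm:inverse}, summing over $j$ first gives $M_{s,r}$, while summing
over $i$ first gives $M_{r,s}$. Hence $M_{r,s}=M_{s,r}$.

Now take $r=n-k+1$ and $s=n-\ell+1$. The coefficients of $t^{-(n+k+\ell+1)}$ in
$M_{r,s}$ and $M_{s,r}$ are the two sides of~\eqref{eq:sym}. For $\ell=n$ this
equality reads $2^na_{n,k}=2^k(n-k+1)!\,b_{n,k}$, which is Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks and an open problem}\label{sec:remarks}

As an illustration, the first column of $M$ records the numbers $2^na_{n,k}$, and
the case $s=1$ of Theorem~\ref{thm:inverse} begins
\[
\renewcommand{\arraystretch}{1.25}
\begin{pmatrix}
t&-1&0&0&\cdots\\
-1&\frac{t^2}{2}&-t&\frac12&\cdots\\
0&-t&\frac{t^3}{6}+1&-\frac{t^2}{2}&\cdots\\
0&\frac12&-\frac{t^2}{2}&\frac{t^4}{24}+t&\cdots\\
\vdots&\vdots&\vdots&\vdots&\ddots
\end{pmatrix}
\begin{pmatrix}
t^{-1}+2t^{-4}+28t^{-7}+\cdots\\
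2t^{-3}+28t^{-6}+848t^{-9}+\cdots\\
12t^{-5}+456t^{-8}+\cdots\\
120t^{-7}+\cdots\\
\vdots
\end{pmatrix}
=\begin{pmatrix}1\\0\\0\\0\\ \vdots\end{pmatrix}.
\]
The coefficient $456$ of $M_{3,1}$ is $2^3a_{3,1}=8\cdot57$. The corresponding
coefficient of $M_{1,3}$ is $2\cdot3!\,b_{3,1}=12\cdot38=456$.

The proof also accounts for the two weights in~\eqref{eq:sym}. The factorial comes
from $z^i/i!$. If $2^{\ell}$ is replaced by $\alpha^{\ell}$ in~\eqref{eq:M}, then
$2\partial$ becomes $\alpha\partial$ and $E$ becomes
$\exp(txy-xy^2-\frac{\alpha}{2}x^2y)$, which is symmetric in $x$ and $y$ exactly
when $\alpha=2$.

Two classical ideas lie behind the argument. The map $\Lambda$ is an umbral
substitution in the sense of Rota~\cite{Rota}. The form of~\eqref{eq:K} was
suggested by inclusion-exclusion over the sources of an acyclic digraph, as in
Robinson~\cite{Robinson} (see also Cartier and Foata~\cite{CF}), applied to the
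networks of~\cite{LLL}. In that picture $x^2y$ and $xy^2$ stand for the two kinds
of internal vertices. The networks play no part in the proof, which prompts the
following question.

\begin{prob}
Find a sign-reversing involution, defined directly on tableaux with walls and
holes, that proves Theorem~\ref{thm:inverse}.
\end{prob}

\end{document}
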